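\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bv}{\mathbf v}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Parabolic Monge-Amp\`ere type equations]{Parabolic Monge-Amp\`ere type equations\\ with non-concave or degenerate data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou and Zhu solved the first initial-boundary value problem for $-u_t+\det D^2u=\psi$ in a uniformly convex domain when $\psi$ is concave in $x$ and $\det D^2u$ is positive on the lateral boundary. We show, for arbitrary $\psi$ and for every positive power of the determinant, that the solution stays smooth as long as the determinant stays bounded away from zero. We then treat the homogeneous problem, in which the determinant vanishes on the whole lateral boundary. For $u_t=\det D^2u$ and for the Gauss curvature flow, every nonzero convex Lipschitz initial function with zero boundary values gives a solution that is smooth up to the boundary after a finite time, and for all positive times if the initial function is uniformly convex. An example shows that $C^2$ regularity fails for general degenerate boundary data.
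\end{abstract}
\maketitle

\section{Introduction}

Parabolic Monge-Amp\`ere equations describe convex graphs that move by their Gauss curvature. We consider the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
-u_t+b(Du)(\det D^2u)^p&=\psi(x,t)&&\text{in }Q_T=\Om\times(0,T],\\
u&=\phi&&\text{on }\partial_pQ_T,
\end{aligned}\right.
\end{equation}
where $\Om\subset\mathbb R^n$, $n\ge2$, is smooth, bounded and uniformly convex, $p>0$, and $b>0$, $\psi$, $\phi$ are smooth. The model case is $b\equiv1$, $p=1$. The Gauss curvature flow corresponds to $b(y)=(1+|y|^2)^{-(n+1)/2}$, $p=1$, $\psi\equiv0$. The following hypotheses have been used for \eqref{eq}:
\begin{itemize}
\item[$(\mathcal P1)$] $\phi_t+\psi\ge c_0>0$ on $\partial\Om\times[0,T]$;
\item[$(\mathcal P2)$] $\phi(\cdot,0)$ is uniformly convex;
\item[$(\mathcal P3)$] $\psi(\cdot,t)$ is concave for every $t$.
\end{itemize}
The earlier work closest to ours falls into three groups.

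$(i)$ For $b\equiv1$ and $p=1/n$ the operator is concave. Ivochkina and Ladyzhenskaya \cite{IL} solved the problem under $(\mathcal P1)$--$(\mathcal P3)$, and also under an alternative condition in which a lower bound for $\phi_t+\inf\psi$ replaces concavity; see also \cite{Lie}.

$(ii)$ For $p=1$ the operator is not concave. Zhou and Zhu \cite{ZZ} used the concavity of the equation for the Legendre transform to prove a global $\tilde C^{2,\alpha}$ estimate and existence in the model case, under $(\mathcal P1)$--$(\mathcal P3)$. They also treated the Gauss curvature flow with $\phi_t\ge c_0>0$. Interior $C^{1,\alpha}$ estimates for weak solutions are due to Daskalopoulos and Savin \cite{DS}.

$(iii)$ If $\psi\equiv0$ and the boundary of the graph is fixed, then $(\mathcal P1)$ fails and the equation degenerates on $\partial\Om$. Oliker \cite{O} studied this problem with zero boundary values. He found separable solutions, and obtained gradient estimates and asymptotics for solutions that are assumed to be regular; Li and Wang \cite{LW} extended this to other powers. Higher regularity up to the boundary is recorded as an open problem in \cite{ZZ}. For elliptic equations with a similar degeneracy, boundary regularity was proved by Hong, Huang and Wang \cite{HHW} in the plane, and by Savin \cite{S} and Le and Savin \cite{LS} in all dimensions.

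In this paper we remove $(\mathcal P3)$ from the a priori estimate of \cite{ZZ}, and we solve the regularity problem in $(iii)$.

\begin{defn}
We write $\tilde C^k$ and $\tilde C^{k,\alpha}$ for the usual parabolic spaces, in which $\partial_t$ counts as two derivatives. A solution is \emph{admissible} if it lies in $\tilde C^2(\overline Q_T)\cap C^\infty(\overline\Om\times(0,T])$ and $D^2u>0$ on $\overline Q_T$.
\end{defn}

\begin{thm}\label{t1}
Let $p>0$ and $\inf b>0$. If $u$ is an admissible solution of \eqref{eq} with $\det D^2u\ge\kappa>0$, then
$$C^{-1}I\le D^2u\le CI,\qquad \|u\|_{\tilde C^{2,\alpha}(\overline Q_T)}\le C,$$
where $C$ and $\alpha\in(0,1)$ depend only on $n,p,b,T,\Om,\kappa$, $\|\psi\|_{\tilde C^2}$ and $\|\phi\|_{\tilde C^4}$.
\end{thm}

\begin{thm}\label{t2}
Let $p>0$ and $\inf b>0$. Assume $(\mathcal P2)$, and that $\phi$ satisfies the equation on $\partial\Om\times\{0\}$. Then either \eqref{eq} has a unique admissible solution, or there is $T^*\le T$ such that the solution is admissible on every $[0,T']$ with $T'<T^*$, and $\inf_{\Om\times[0,T^*)}\det D^2u=0$. The solution is smooth up to $t=0$ if the compatibility conditions of all orders hold.
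\end{thm}

\begin{cor}\label{c1}
In Theorem \ref{t2} let $b\equiv1$. The first alternative holds under $(\mathcal P1)$--$(\mathcal P3)$. If $p\ge1/n$, it also holds whenever there are $\kappa>0$ and a smooth function $\chi\le\psi$, concave in $x$, such that
$$u_t+\chi>\kappa\ \text{ on }\partial_pQ_T,\qquad
\psi_t\le\chi_t+np\,\kappa^{1-\frac1{np}}\det(-D^2\chi)^{1/n}\ \text{ in }Q_T .$$
\end{cor}

The values of $u_t$ on $\partial_pQ_T$ are determined by the data. For $p=1$ the first statement is the existence theorem of \cite{ZZ}. The choice $\chi=\inf\psi-k|x-x_0|^2$ gives a condition of the alternative type in \cite{IL}, with no concavity assumption on $\psi$.

Our main result concerns the homogeneous problem
\begin{equation}\label{hom}
u_t=b(Du)\det D^2u\ \text{ in }\Om\times(0,\infty),\qquad u=0\ \text{ on }\partial\Om\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
Viscosity solutions are defined with $\det$ replaced by the product of the positive parts of the eigenvalues. Let $d=\operatorname{dist}(\cdot,\partial\Om)$, and let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $D^2u$.

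\begin{thm}\label{t3}
Let $b$ be smooth, positive and radial. Let $u_0\not\equiv0$ be convex and Lipschitz on $\overline\Om$, with $u_0=0$ on $\partial\Om$. Then \eqref{hom} has a unique viscosity solution $u$. It is convex in $x$, and there is a finite $T_0\ge0$ such that
$$u\in C^\infty\big(\overline\Om\times(T_0,\infty)\big).$$
On compact subintervals of $(T_0,\infty)$, the functions $u_t/d$, $\lambda_1/d$ and $\lambda_2,\dots,\lambda_n$ lie between positive constants. One can take $T_0=0$ if
\begin{equation}\label{H}
\det D^2u_0\ge\kappa d\quad\text{a.e.\ in $\Om$, for some }\kappa>0 .
\end{equation}
\end{thm}

Condition \eqref{H} is weaker than $(\mathcal P2)$, and no compatibility condition is needed. Some hypothesis is necessary for $T_0=0$, because a flat piece of the initial graph does not move at once \cite{Ha}.

\begin{cor}\label{c2}
In Theorem \ref{t3} let $b(y)=(1+|y|^2)^{-\sigma}$ with $\sigma\ge0$. As $t\to\infty$, the function $t^{1/(n-1)}u(\cdot,t)$ converges in $C^\infty(\overline\Om)$ to the nonzero convex solution of $(n-1)\det D^2v=-v$, $v|_{\partial\Om}=0$.
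\end{cor}

It is natural to ask whether $(\mathcal P1)$ can always be weakened to the necessary condition $\phi_t+\psi\ge0$. The answer is no.

\begin{thm}\label{t4}
Let $n=2$, $b\equiv1$, $p=1$, $\psi\equiv0$, and let $\Om$ be a unit disc. There is a smooth $\phi$ satisfying $(\mathcal P2)$, $\phi_t\ge0$ and the compatibility conditions of all orders, for which \eqref{eq} has no convex solution in $\tilde C^2(\overline Q_1)$. In particular, the $\tilde C^{2,\alpha}$ estimate of \cite{ZZ} cannot be made independent of $c_0$.
\end{thm}

\begin{rem}
We prove Theorem \ref{t3} only for $p=1$, and we do not determine the least possible $T_0$.
\end{rem}

The proof of Theorem \ref{t1} follows the duality method of \cite{ZZ}, with the classical weight $|DU|^2$ added to the test function. The proof of Theorem \ref{t3} has three steps.

\smallskip
{\bf Step 1: Estimates for the speed.} We prove a differential Harnack inequality in the spirit of Chow \cite{Ch}. Its direction field is chosen so that the Harnack quantity vanishes on the lateral boundary. This leads to $u_t\approx d$.

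{\bf Step 2: Global $C^2$ estimates.} We bound the cofactor matrix of $D^2u$ from above by a Pogorelov type argument. We bound the tangential part of $D^2u$ from below by estimating $(D^2u)^{-1}$ along a field that depends on $Du$. This field was suggested by Savin's estimate \cite{S} for the level sets of the Legendre transform. The two bounds agree on $\partial\Om$, and so they also give a modulus of continuity.

{\bf Step 3: Higher order estimates.} We pass to the support function of the level sets, a global form of the partial Legendre transform used in \cite{HHW,LS}. The modulus from Step 2 lets us absorb the nonlinear terms.
\smallskip

Section \ref{s2} contains the proof of Theorem \ref{t1}. In Section \ref{s3} we prove Theorem \ref{t2}, Corollary \ref{c1} and Theorem \ref{t4}. Section \ref{s4} is devoted to Theorem \ref{t3} and Corollary \ref{c2}.

\section{The a priori estimate}\label{s2}

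Fix a smooth function $\rho$ with $D^2\rho\le-I$ in $\overline\Om$ and $\rho=0$ on $\partial\Om$. It is comparable to $d$. For an antisymmetric matrix $\omega$ with $|\omega|\le1$, the field $Z=\omega D\rho$ satisfies $Z\rho=0$. Near $\partial\Om$, every unit vector orthogonal to $D\rho(x)$ is a bounded multiple of some $Z(x)$.

For an admissible solution put
$$w=u_t+\psi,\qquad V=(D^2u)^{-1},\qquad a=pwV,\qquad\beta=\log b,\qquad\langle\sigma,\tau\rangle=V\sigma\cdot\tau .$$
Let $\|\tau\|^2=\langle\tau,\tau\rangle$, and let $\Lambda$ be the largest eigenvalue of $V$. The linearized operator
$$L=\partial_t-a^{ij}\partial_{ij}-w\beta_i(Du)\partial_i$$
satisfies $L(fg)=fLg+gLf-2pw\langle Df,Dg\rangle$ and
\begin{equation}\label{Lid}
Lu_t=-\psi_t,\qquad Lu_k=-\psi_k,\qquad L(\varphi u_k)=u_kL\varphi-\varphi\psi_k-2pw\varphi_k .
\end{equation}

Let $U(y,t)=x\cdot y-u(x,t)$, $y=Du(x,t)$, be the Legendre transform. Then $D^2U=V$ and
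\begin{equation}\label{dual}
w=\psi(DU,t)-U_t,\qquad\log w=\beta(y)-p\log\det D^2U .
\end{equation}
In the variables $(y,t)$ we have $L=\partial_t-pwU^{ij}\partial_{ij}-\psi_i\partial_i$. Indeed, the two operators have the same principal symbol, and they agree on $t$ and on $y_k=u_k$. Let $\bv=(\tau_0,\tau)$ be a constant vector in $(t,y)$ space, and suppose that $\tau_0=0$ or that $\psi$ is constant. Differentiating \eqref{dual} twice along $\bv$ gives
\begin{equation}\label{LU}
LU_{\bv\bv}=\psi_{ij}U_{i\bv}U_{j\bv}-\frac{w_\bv^2}{w}-w\beta_{kl}\tau_k\tau_l-pw\,U^{ik}U^{jl}U_{ij\bv}U_{kl\bv}.
\end{equation}

\subsection{Step 1: $C^2$ estimates on the boundary}

The first lemma uses no lower bound for $w$, and we shall need it again in Section \ref{s4}.

\begin{lem}\label{bar}
Suppose $|Du|+w\le C$. Near $\partial\Om$ we have
\begin{equation}\label{amgm}
\tr a+\mu\,a^{ij}\rho_i\rho_j\ge c\mu^{1/n}w\qquad(\mu\ge1).
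\end{equation}
For large $K$, the function $\zeta=\rho-K\rho^2$ satisfies $L\zeta\ge\frac14\tr a+w$ in $\{\rho<1/(4K)\}$.
\end{lem}

\begin{proof}
We have $(\det a)^{1/n}=pw(\det D^2u)^{-1/n}\ge cw$. So \eqref{amgm} is the arithmetic-geometric mean inequality for the matrix $a(I+\mu D\rho\otimes D\rho)$. Since $L\rho\ge\tr a-Cw$,
$$L\zeta\ge\tfrac12\tr a+2Ka^{ij}\rho_i\rho_j-Cw\ge\tfrac14\tr a+(cK^{1/n}-C)w.\qedhere$$
\end{proof}

\begin{lem}\label{bdry}
Under the hypotheses of Theorem \ref{t1}, we have $|Du|\le C$ and $c\le w\le C$ in $Q_T$, and $cI\le D^2u\le CI$ on $\partial_pQ_T$.
\end{lem}

\begin{proof}
The first identity in \eqref{Lid} gives $|u_t|\le C$. Hence $c\le w\le C$ and $\det D^2u\le C$. By comparison at each fixed time, $|u-\phi|\le C\rho$, and convexity gives $|Du|\le C$.

The tangential second derivatives on $\partial\Om$ are bounded because $Du$ is. They are also bounded below by a positive constant. This is the estimate of Caffarelli, Nirenberg and Spruck \cite{CNS}, which depends only on $\Om$, the $C^4$ norm of the boundary values, and positive bounds for $\det D^2u$ (compare \cite[Theorem 2.3]{ZZ}).

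The function $f=Z(u-\phi)$ is bounded and vanishes on $\partial_pQ_T$. By \eqref{Lid}, $|Lf|\le C(\tr a+w)$. So Lemma \ref{bar} gives $|f|\le C\rho$, which bounds the mixed second derivatives on $\partial\Om$. The equation then bounds the second normal derivative. Finally, $\det D^2u\ge\kappa$ gives the lower bound for $D^2u$.
\end{proof}

\subsection{Step 2: global $C^2$ estimates}

Maximize $\log U_{ee}+K|x|^2/2$ over $\overline Q_T$ and over unit vectors $e$. At the maximum, $U_{ee}=\Lambda$. If the point is not on $\partial_pQ_T$, then $U_{ee}$ may have nonzero gradient, and we use the last term of \eqref{LU}. By the Cauchy-Schwarz inequality,
$$U^{ij}U_{eei}U_{eej}\le U_{ee}\,U^{ik}U^{jl}U_{ije}U_{kle}.$$
Hence $L\log U_{ee}\le C\Lambda+C/\Lambda$ at this point. Also $L(|x|^2/2)\le-pw\Lambda+C$. Therefore
$$0\le C\Lambda+C/\Lambda-cK\Lambda+CK,$$
and $\Lambda\le C$ if $K$ is large. Together with Lemma \ref{bdry} and $\det D^2u\le C$, this proves $cI\le D^2u\le CI$ on $\overline Q_T$.

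\subsection{Step 3: global $\tilde C^{2,\alpha}$ estimates}

Now $L$ is uniformly parabolic, $|Lu_t|\le C$, and $u_t$ is Lipschitz on $\partial_pQ_T$. The global Krylov-Safonov estimate \cite[Chapter VII]{Lie} bounds $u_t$ in $\tilde C^\alpha(\overline Q_T)$. So at each time $\det D^2u=(w/b(Du))^{1/p}$ is bounded in $C^\alpha(\overline\Om)$ and bounded below.

Trudinger and Wang \cite{TW} proved a $C^{2,\alpha}(\overline\Om)$ estimate for such right-hand sides, in uniformly convex $C^3$ domains with $C^3$ boundary values. Thus $\|u(\cdot,t)\|_{C^{2,\alpha}}\le C$. Interpolation with $|u_t|\le C$ gives
$$\|u(\cdot,t)-u(\cdot,t')\|_{C^2}\le C|t-t'|^{\alpha/(2+\alpha)}.$$
Theorem \ref{t1} follows, with a smaller $\alpha$.\qed

\section{Existence and uniqueness}\label{s3}

\subsection{Proofs of Theorem \ref{t2} and Corollary \ref{c1}}

The comparison principle holds for two functions that are both convex in $x$, and this gives uniqueness. The inverse function theorem and Schauder theory \cite[Chapter IV]{LSU} give an admissible solution for a short time, as in \cite[Theorem 3.1]{ZZ}. It is smooth up to $t=0$ when all compatibility conditions hold.

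Let $T^*$ be the supremum of the times up to which an admissible solution exists. Suppose that $\det D^2u$ is bounded away from zero on $[0,T^*)$. Then Theorem \ref{t1} and the Schauder estimates bound all derivatives on $[T^*/2,T^*)$. So $u$ is admissible up to $T^*$, and it can be continued if $T^*<T$. This proves Theorem \ref{t2}.

For the corollary, note that $L(u_t+\chi)=\chi_t-\psi_t-a^{ij}\chi_{ij}$. Under $(\mathcal P1)$--$(\mathcal P3)$, take $\chi=\psi$ to get $w\ge\min_{\partial_pQ_T}w>0$. In the second case,
$$-a^{ij}\chi_{ij}\ge np\,w^{1-\frac1{np}}\det(-D^2\chi)^{1/n}.$$
So $L(u_t+\chi)\ge0$ as long as $w\ge\kappa$. During that time $w\ge u_t+\chi\ge\min_{\partial_pQ_T}(u_t+\chi)>\kappa$. Hence $w$ never reaches $\kappa$.\qed

\subsection{The role of condition $(\mathcal P3)$}

Examples in \cite{ZZ} show that convexity can be lost without $(\mathcal P3)$. The next statement shows that, for $\psi$ independent of $t$, concavity is exactly the condition for solvability with \emph{all} data satisfying $(\mathcal P1)$ and $(\mathcal P2)$. So the second alternative in Theorem \ref{t2} cannot be omitted.

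\begin{prop}
Let $b\equiv1$ and $p=1$, and suppose that $\psi(\cdot,0)$ is not concave. For small $\delta>0$, problem \eqref{eq} with $\phi=\frac\delta2|x|^2+\delta^nt-\int_0^t\psi\,dt'$ has no convex solution in $\tilde C^2(\overline Q_T)$.
\end{prop}

\begin{proof}
Choose $K$ so that $\frac12|x|^2-K\psi(\cdot,0)$ is not convex. For $t\le K\delta$ we have $|D^2\phi|\le C\delta$. A convex solution satisfies $u\ge\phi-\delta^nt$, since $u_t\ge-\psi$. It also satisfies $u\le\phi+C\delta^nt$, because $0\le D^2u\le D^2\phi$ at an interior maximum of the difference. Thus $u(\cdot,K\delta)/\delta\to\frac12|x|^2-K\psi(\cdot,0)$ as $\delta\to0$, a contradiction.
\end{proof}

\subsection{The role of condition $(\mathcal P1)$: proof of Theorem \ref{t4}}

Let $\rho=2x_2-|x|^2$ and $\Om=\{\rho>0\}$. Fix a small $\delta>0$, and put $\ep=\delta/64$, $\mu=2\ep(1+2\ep)$, $t_1=\ep/4$. Choose a smooth $\gamma$ with $\gamma(0)=0$, $0\le\gamma'\le\mu$, $\gamma'=\mu$ near $0$, and $\gamma'=0$ for $t\ge t_1$. Set
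$$\phi=\tfrac12x_2^2-\ep\rho+\gamma(t).$$
Then $\det D^2\phi=\mu$. So $\phi$ solves the equation for small $t$, and all compatibility conditions hold.

Suppose that $u\in\tilde C^2(\overline Q_1)$ is a convex solution, and put $v=u-\gamma$. By uniqueness $v$ is even in $x_1$. By convexity on horizontal chords, $v\le\frac12x_2^2$. The boundary condition gives $v_{11}=-v_2$ at $x=0$, and the equation gives $v_{11}v_{22}=0$ at $x=0$ for $t\ge t_1$. Let $k(t)=v_{22}(0,t)$.

By comparison, $\phi\le u\le\phi(\cdot,0)+\mu t$. At time $t_1$ this gives $v<0$ at the point $(0,\ep)$. Hence $v_2(0,t_1)<0$, and so $k(t_1)=0$.

Next let $\eta=\delta\big(x_2+\frac{1-t}4\big)^2$ and $\underline v=\frac12x_2^2-\eta\rho$. We have
$$\underline v_{11}=2\eta,\qquad\underline v_{12}^2\le16\delta\eta,\qquad\underline v_{22}=1+O(\delta),\qquad\underline v_t\le\eta .$$
So $\underline v$ is a convex subsolution for $t\le1$. At $t=t_1$ we have $\eta\ge\ep$, and thus $\underline v\le v$. It follows that $\frac12x_2^2-\delta x_2^2\rho\le v\le\frac12x_2^2$ at $t=1$. Hence $k(1)=1$.

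By continuity, $\frac14\le k\le\frac12$ on some interval $[t',t'']\subset(t_1,1)$. On it $v_{11}(0,t)=0$, and so $Dv(0,t)=0$. For small $x_2$ we get $v(x,t)\ge v(0,x_2,t)\ge x_2^2/9$. For small $r$ let $l=rx_2-r^2/2$. Then $l\le v$ on $\partial\Om$, and $l-v\ge r^2/5$ at $(0,r)$. The convex set $\{v<l\}$ does not meet the line $x_2=9r$. So it lies in $E=\Om\cap\{x_2<9r\}$, whose area is at most $Cr^{3/2}$. Aleksandrov's estimate gives $r^4\le C|E|\int_E\det D^2v$. Integrating in time,
$$c(t''-t')r^{5/2}\le\int_E\big(v(x,t'')-v(x,t')\big)\,dx\le Cr^{7/2}.$$
This is false for small $r$.

Finally, replace $\gamma'$ by $\gamma'+\theta(\mu-\gamma')$ with $0<\theta<1$. These data satisfy $(\mathcal P1)$--$(\mathcal P3)$. A $\tilde C^{2,\alpha}$ bound independent of $\theta$ would produce the solution just excluded.\qed

\section{Gauss curvature flow with fixed boundary}\label{s4}

We now assume the hypotheses of Theorem \ref{t3}, so $p=1$. We modify $b$ outside the ball of radius $\operatorname{Lip}u_0+1$, keeping it radial and positive, so that it is constant near infinity. The solution that we construct has $|Du|\le\operatorname{Lip}u_0$, so it solves the original equation.

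\subsection{Approximation}

For small $\ep>0$, let $v$ be the smooth uniformly convex solution of
$$b(Dv)\det D^2v=\ep+K\rho,\qquad v|_{\partial\Om}=0 .$$
It exists because $b$ lies between positive constants (\cite[Section 7]{CNS}, \cite[Section 17.7]{GT}). Comparison in an interior ball gives $\min v\le-cK^{1/n}$. So we may fix $K$ with $-C\rho\le v\le u_0$.

Put $r=\sqrt\ep$. On $\{d>r\}$ let $\tilde v=u_0*\eta_r-r^{1/n}\rho-K'r$, where $\eta_r$ is a mollifier. For large $K'$ we have $\tilde v\le v-r$ on $\{r<d\le2r\}$. Let $u_0^\ep$ be the regularized maximum of $v$ and $\tilde v$ with parameter $r$, extended by $v$ near $\partial\Om$. Its Hessian dominates a convex combination of $D^2v$ and $D^2\tilde v$, and both have determinant at least $cr$ on $\{d\ge2r\}$. By the concavity of $\det^{1/n}$, the function $w_0=b(Du_0^\ep)\det D^2u_0^\ep$ satisfies
$$w_0\ge\ep\ \text{ in }\Om,\qquad w_0=\ep\ \text{ on }\partial\Om,\qquad w_0\ge c\rho\ \text{ if \eqref{H} holds}.$$
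The functions $u_0^\ep$ are uniformly Lipschitz and converge uniformly to $u_0$.

Until Subsection \ref{end}, $u$ denotes the solution of
\begin{equation}\label{app}
-u_t+b(Du)\det D^2u=\ep,\qquad u|_{\partial\Om}=0,\qquad u(\cdot,0)=u_0^\ep .
\end{equation}
Since $Lw=0$, we have $w\ge\ep$. By Theorem \ref{t2}, $u$ is admissible for all time. Also $0\le u_t\le w$, so $u_0^\ep\le u\le0$ and $|Du|\le C$. We write $s=-u$. Then
\begin{equation}\label{Ls}
|Ls|=|-u_t+nw+wD\beta\cdot Du|\le Cw .
\end{equation}

All constants below are independent of $\ep$. We say that an estimate holds \emph{on} an open time interval if it holds on each compact subinterval, with constants depending on that subinterval. In each proof we may therefore translate time, and assume that $u$ is smooth on $\overline Q_T$ and that all earlier estimates hold there.

\subsection{Step 1: estimates for the speed}

\begin{lem}\label{l41}
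For all $t>0$,
\begin{equation}\label{decay}
c(1+t)^{-\frac1{n-1}}\rho\le s\le C\big((1+t)^{-\frac1{n-1}}+\ep^{1/n}\big)\rho,\qquad w\le C(1+1/t).
\end{equation}
\end{lem}

\begin{proof}
For large $C$, the negative of the stated upper bound for $s$ is a subsolution of \eqref{app}. Next take a ball $B_R(x_1)\subset\Om$, and consider $-c(1+t)^{-1/(n-1)}(R^2-|x-x_1|^2)^2$. This function can touch the convex function $u$ from above at an interior point only where its Hessian is nonnegative, that is, where $|x-x_1|^2\le R^2/3$. For small $c$ it is a strict supersolution there. So it stays above $u$, and convexity gives the lower bound for $s$.

For $w$ we use the device of Tso \cite{Tso}. Choose $C_0$ so that $\Phi=C_0-U\ge1$. Then $L\Phi=(n+1)w-\ep\ge nw$. At an interior maximum of $tw/\Phi$ we get $ntw\le\Phi$.
\end{proof}

In particular, by convexity, $|Du|\ge c$ near $\partial\Om$.

\begin{lem}\label{l42}
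Suppose $w\le C$ on $\overline Q_T$. Let $f\le C$ be smooth and vanish on the lateral boundary. Assume that $w\ge c\rho$ and $Lf\le C(\tr a+w)$ wherever $f\ge\rho$. Then $f\le C\rho/t^n$.
\end{lem}

\begin{proof}
We work in the part of the strip of Lemma \ref{bar} where $\zeta<\delta t^n$. If $w\ge c\rho$ at a point there and $\delta$ is small, then
$$L\zeta\ge\tfrac14\tr a\ge cw^{1-1/n}\ge2n\zeta/t .$$
So $L(\zeta/t^n)\ge L\zeta/(2t^n)$ at that point. For large $K$, the function $f-K\zeta/t^n$ thus has no positive interior maximum. It is nonpositive on the parabolic boundary of the region. Outside the region the claim is trivial.
\end{proof}

Taking $f=u_t$, we obtain
\begin{equation}\label{utup}
0\le u_t\le C\rho\qquad\text{on }(0,\infty).
\end{equation}
The next lemma is the main computation. It extends \eqref{LU} to variable directions.

\begin{lem}\label{key}
Let $\tau_0\in\{0,1\}$, and let $\tau(x,t)$ be a smooth vector field. Put
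$$S=-\tau_0w_t+\|\tau-\tau_0Dw\|^2,\qquad W=\tau_0w_t+\langle Dw,\tau-\tau_0Dw\rangle,\qquad N=(D\tau)V .$$
Then, with $L$ acting on each component of $\tau$,
$$LS\le2w\tr(N^2)+2\langle\tau-\tau_0Dw,L\tau\rangle-W^2/w+Cw|\tau|^2 .$$
\end{lem}

\begin{proof}
We have $U_{tt}=-w_t+\|Dw\|^2$ and $DU_t=-VDw$. So with $\bv=(\tau_0,\tau)$, and with $\bv$ frozen when derivatives are taken,
$$S=U_{\bv\bv},\qquad W=w_\bv,\qquad DU_\bv=V(\tau-\tau_0Dw).$$
Also $N_{lj}=\partial\tau_l/\partial y_j$. At a given point choose linear coordinates in which $D^2U=I$, and let $B=(U_{ij\bv})$. By \eqref{LU} and the product rule,
$$LS=-W^2/w-w\beta_{kl}\tau_k\tau_l+2U_{\bv l}L\tau_l-w\big(|B|^2+4B_{lj}N_{lj}+2|N|^2\big).$$
The last bracket equals $|B+N+N^T|^2-2\tr(N^2)$.
\end{proof}

\begin{lem}[Harnack inequality]\label{harn}
We have $w_t\ge-Cw$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Let $\xi=u_t/s$. It is smooth up to $\partial\Om$, and it is bounded by \eqref{decay} and \eqref{utup}. Apply Lemma \ref{key} with $\tau_0=1$ and $\tau=-\xi Du$. Then $\tau-Dw=-sD\xi$, so
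$$S=-w_t+s^2\|D\xi\|^2 .$$
This vanishes on the lateral boundary. Put $J=\langle Du,D\xi\rangle$. From $L(s\xi)=0$ we get $sL\xi=-\xi Ls-2wJ$. Moreover,
$$\tr(N^2)=J^2+2\xi J+n\xi^2,\qquad L\tau=-(L\xi)Du+2wD\xi,\qquad W=-S+u_tJ .$$
It follows that $\langle\tau-Dw,L\tau\rangle\le-2wJ^2-\xi JLs$. By \eqref{Ls} and $0\le u_t\le w$,
$$LS\le-wJ^2-W^2/w+Cw\le-S^2/(2w)+Cw .$$
Since $Lw=0$, the maximum principle for $tS/w$ gives $S\le Cw/t$. Finally, $-w_t\le S$.
\end{proof}

\begin{lem}\label{low}
There is $T_0$ such that $c(\rho+\ep)\le w\le C(\rho+\ep)$ on $(T_0,\infty)$, for small $\ep$. Under \eqref{H} one can take $T_0=0$.
\end{lem}

\begin{proof}
In view of \eqref{utup} and $w\ge\ep$, it suffices to prove $w\ge c\rho$. By \eqref{decay} there is $T_0>1$ such that $u(\cdot,T_0)-u(\cdot,1)\ge c\rho$ for small $\ep$. For $t\ge T_0$, Lemma \ref{harn} gives
$$w(x,t)\ge c\int_1^{T_0}w(x,t')\,dt'\ge c\rho(x).$$
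Under \eqref{H}, the function $z=w/(s+\ep)$ is bounded below on the parabolic boundary. At its spatial critical points $Lz\ge-Cz^2$, by \eqref{Ls}. Hence $z\ge c/(1+t)$.
\end{proof}

\subsection{Step 2: global $C^2$ estimates}

From now on all estimates hold on $(T_0,\infty)$. By \eqref{Lid} and Lemma \ref{l42},
\begin{equation}\label{Zu}
|Zu|\le C\rho .
\end{equation}
On $\partial\Om$, the tangential part of $D^2u$ is $|Du|$ times the second fundamental form. So it lies between positive constants. By \eqref{Zu} and the equation, $|D^2u|\le C$ on $\partial\Om$.

For a unit vector $e$, put
$$A_e=a^{ij}e_ie_j=wU_{ee}=b(Du)\det\big(D^2u|_{e^\perp}\big).$$

\begin{lem}\label{cof}
We have $w\Lambda\le C$. If $x_0\in\partial\Om$, $e$ is the inner normal at $x_0$, and $x_e=e\cdot(x-x_0)$, then
$$A_e(x,t)\le A_e(x_0,t)+C\sqrt{x_e}.$$
\end{lem}

\begin{proof}
We first claim that, for any unit vector $e$,
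\begin{equation}\label{LA}
L\log A_e\le Cw^2/A_e\qquad\text{wherever $DA_e$ is parallel to }e .
\end{equation}
Let $P=U_{ee}$. Take linear coordinates $y$ in which $D^2U=I$ at the point and $e$ lies on the first axis. Then $\sum_{i,j}U_{ije}^2\ge(P_1^2+2\sum_{i>1}P_i^2)/P$. So \eqref{LU} gives
$$L\log P\le-\frac{w_1^2}w-w\sum_{i>1}\frac{P_i^2}{P^2}+\frac{Cw}P,\qquad\text{while}\qquad L\log w=\sum_i\frac{w_i^2}w .$$
The hypothesis in \eqref{LA} means that $P_i/P=-w_i/w$ for $i>1$. Adding proves the claim.

Now fix $e$, and consider Pogorelov's test function $\log(tA_e)+(e\cdot x)^2/2$. At an interior maximum \eqref{LA} applies, and $0\le1/t+C/A_e+C-A_e$. On $\partial\Om$ we know that $A_e\le C$. So $tA_e\le C$, which is the first assertion.

For the second, let $m(t)=A_e(x_0,t)$. It equals $b(Du)|Du|^{n-1}$ times the Gauss curvature of $\partial\Om$ at $x_0$. Hence $m\ge c$, and $|m'|\le C$ by \eqref{utup}. The same formula at other boundary points, with the bound for $D^2u$ on $\partial\Om$, gives
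$$\log(A_e/m)\le C|x-x_0|\le C\sqrt{x_e}\qquad\text{on }\partial\Om .$$
Consider $\log(A_e/m)-K\sqrt{x_e/t}$ in $\{x_e<\delta t\}$. For large $K$ it is nonpositive on the parabolic boundary. At a positive interior maximum, $A_e\ge c$ and \eqref{LA} applies. For small $\delta$ we get $0\le C-cKt^{-1/2}x_e^{-3/2}$, which is impossible if $K$ is large.
\end{proof}

For the lower bound we introduce, near $\partial\Om$,
$$\xi=\frac{Zu}\rho,\qquad\tau_l=\xi\rho_l-(\partial_lZ^k)u_k,\qquad S_Z=\|\tau\|^2,\qquad q_Z=\tau\cdot Z=-Z^l(\partial_lZ^k)u_k .$$
Both $\xi$ and $\tau$ are smooth up to $\partial\Om$, and they are bounded by \eqref{Zu}. Differentiating $\rho\xi=Zu$ gives
\begin{equation}\label{dxi}
\rho D\xi=(D^2u)Z-\tau .
\end{equation}
In particular $S_Z=q_Z=D^2u(Z,Z)$ on $\partial\Om$.

By \eqref{Zu}, $Du=-\mu D\rho+O(\rho)$ for a function $\mu\ge c$. Differentiating $Z\rho=0$, we find that
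\begin{equation}\label{tauE}
\tau\cdot E=-\mu D^2\rho(Z,E)+O(\rho)\qquad\text{for unit vectors }E\perp D\rho .
\end{equation}

\begin{lem}\label{tan}
Near $\partial\Om$ we have $S_Z\le q_Z+C\rho^{1/n}$.
\end{lem}

\begin{proof}
Let $\cS$ be the pointwise maximum of $S_Z$ over $|\omega|\le1$, and put
$$\Theta=\rho^{-2}w\|D\rho\|^2+\rho^{-1}w\Lambda .$$
By \eqref{tauE}, every unit vector is a linear combination, with bounded coefficients, of $D\rho$ and one of the fields $\tau$. Hence $\Lambda\le C(\cS+\|D\rho\|^2)$. Also $c\le\Lambda\le C/\rho$ by Lemmas \ref{low} and \ref{cof}. These facts and \eqref{amgm} give
\begin{equation}\label{err}
w\Lambda^2\le C\rho(1+\cS)\Theta,\qquad w/\rho\le C\rho^{1/n}\Theta .
\end{equation}
Since $L\rho\ge w\Lambda-Cw$, it follows that for $0<\alpha<1$ and small $\rho$,
\begin{equation}\label{rhoal}
L\rho^\alpha\ge c\rho^\alpha\Theta .
\end{equation}

We apply Lemma \ref{key} with $\tau_0=0$. Put $X=VD\xi$ and $J=\langle\tau,D\rho\rangle/\rho$. By \eqref{dxi},
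$$X=(Z-V\tau)/\rho,\qquad X\cdot D\rho=-J .$$
Differentiating $\tau$, we get $N=D\rho\otimes X+M_1V+M_2$ with bounded matrices $M_1,M_2$. Therefore
\begin{equation}\label{trN}
\tr(N^2)\le J^2+C\rho^{-1}(1+|V\tau|)(1+|VD\rho|)+C\Lambda^2 .
\end{equation}
Next, \eqref{Lid} and the product rule give
$$\rho L\xi=-2wJ+O(w\Lambda),\qquad L\tau=(L\xi)D\rho-2w(D^2\rho)X+O(w\Lambda).$$
Using $D^2\rho\le-I$, we obtain
\begin{equation}\label{tLt}
\langle\tau,L\tau\rangle\le-2wJ^2+Cw\Lambda|J|+\frac w\rho\big(C|V\tau|-2|V\tau|^2\big)+Cw\Lambda^2 .
\end{equation}
Insert \eqref{trN} and \eqref{tLt} in Lemma \ref{key}. By Cauchy's inequality,
$$LS_Z\le-\frac w\rho|V\tau|^2+C\Big(\frac w\rho+w\Lambda^2+\frac w\rho(1+|V\tau|)|VD\rho|\Big).$$
Since $|V\tau|\le\Lambda^{1/2}S_Z^{1/2}$ and $|VD\rho|\le\Lambda^{1/2}\|D\rho\|$, the last term is at most
$$C(1+\cS)^{1/2}(w\Lambda^2)^{1/2}\Theta^{1/2}\le C\rho^{1/2}(1+\cS)\Theta .$$
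Also $w/\rho\ge c$ and $|V\tau|\ge cS_Z$. With \eqref{err} we conclude that
\begin{equation}\label{LS}
LS_Z\le-cS_Z^2+C\rho^{1/n}(1+\cS)\Theta .
\end{equation}

Take $\alpha=1/(2n)$ and a small $\delta$. Maximize $tS_Z/(1+\rho^\alpha)$ over $\{\rho\le\delta\}$ and $|\omega|\le1$. This quantity is bounded on $\{\rho=0\}$ and on $\{\rho=\delta\}$. At an interior maximum with $S_Z=\cS\ge1$, inequalities \eqref{rhoal} and \eqref{LS} give
$$0\le\cS/t-c\cS^2+(C\rho^{1/n}-c\rho^\alpha)\cS\Theta .$$
So $t\cS\le C$. After a translation of time, $\cS\le C$.

The Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
q_Z^2\le S_Z\,D^2u(Z,Z).
\end{equation}
By \eqref{tauE}, this shows that $D^2u\ge c$ on $D\rho^\perp$. Hence $w\|D\rho\|^2\ge c$, and $\Theta$ is comparable to $\rho^{-2}$. Since $|Lq_Z|\le C$, we now have $L(S_Z-q_Z)\le C\rho^{1/n-2}$. In $\{\rho<\delta t\}$, with $\delta$ small, \eqref{rhoal} gives $L(\rho/t)^{1/n}\ge c\rho^{1/n-2}$. The maximum principle yields $S_Z-q_Z\le C(\rho/t)^{1/n}$.
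\end{proof}

\begin{thm}\label{C2}
We have $cw\le\lambda_1\le Cw$ and $c\le\lambda_2\le\lambda_n\le C$. If $x$ is near $\partial\Om$, $x_0$ is the nearest boundary point, and $e$ is the normal at $x_0$, then
\begin{equation}\label{mod}
\Big|\big(D^2u(x,t)-D^2u(x_0,t)\big)\big|_{e^\perp}\Big|\le Cd(x)^{1/n}.
\end{equation}
\end{thm}

\begin{proof}
Lemma \ref{cof} says that $\lambda_1\ge cw$ and $\lambda_2\cdots\lambda_n\le C$. We have $\lambda_2\ge c$ away from $\partial\Om$ because $w\ge c$ there, and near $\partial\Om$ because $D^2u\ge c$ on $D\rho^\perp$. The eigenvalue bounds follow.

In particular $Du$ is Lipschitz in $x$. Choose $Z$ so that $Z(x_0)$ is a given tangent vector of fixed length. By \eqref{CS} and Lemma \ref{tan},
$$D^2u(Z,Z)(x)\ge q_Z(x)-Cd^{1/n}\ge D^2u(Z,Z)(x_0)-Cd^{1/n}.$$
So $D^2u(x)\ge D^2u(x_0)-Cd^{1/n}I$ on $e^\perp$. By Lemma \ref{cof}, the determinant of the first restriction exceeds that of the second by at most $Cd^{1/2}$. Both restrictions are uniformly positive, and \eqref{mod} follows.
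\end{proof}

\subsection{Step 3: higher order estimates}

Away from $\partial\Om$ the equation is now uniformly parabolic. There we argue as at the end of Section \ref{s2}, using the interior $C^{2,\alpha}$ estimate of Caffarelli \cite{Ca} in place of \cite{TW}. The Schauder estimates then bound all derivatives. It remains to treat a strip $0\le s\le s_0$.

Let $h(\theta,s,t)$, $\theta\in\mathbb S^{n-1}$, be the support function of $\{u(\cdot,t)\le-s\}$. Let $H=\nabla^2h+hI$ be the matrix of radii of curvature of this set. Write $h_0$ and $H_0$ for the corresponding objects for $\Om$. With $\lambda=|Du|=-1/h_s$, the identity $U(\lambda\theta,t)=\max_s(\lambda h+s)$ gives
$$u_t=-\lambda h_t,\qquad\det D^2u=-\lambda^{n+2}h_{ss}/\det H .$$
So \eqref{app} becomes
\begin{equation}\label{heq}
h_t+\ep h_s=G(h_s,H)\,h_{ss},\qquad G=\frac{b(\lambda\theta)\lambda^{n+1}}{\det H},\qquad h|_{s=0}=h_0 .
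\end{equation}
Since $b$ is radial, the equation is invariant under rotations. Put $\varpi=-(h_t+\ep h_s)=w/\lambda$. By Step 1 and Theorem \ref{C2}, the quantities $-h_s$, $H$, $G$, $\varpi/(s+\ep)$ and $-h_{ss}/(s+\ep)$ lie between positive constants, and
\begin{equation}\label{hb}
|H-H_0|\le Cs^{1/n},\qquad|\nabla h_s|\le C,\qquad|h_t|\le Cs .
\end{equation}
The linearization of \eqref{heq} is
$$\cL f=f_t-Gf_{ss}-\varpi H^{ij}(\nabla_{ij}f+f\delta_{ij})+\Big(\ep-h_{ss}\frac{\partial G}{\partial h_s}\Big)f_s .$$
Let $R$ be any of the rotation fields $\theta_i\partial_j-\theta_j\partial_i$. It acts on tensors as the Lie derivative. By invariance, $\cL\varpi=\cL(Rh)=0$.

For small $r$ put $m=r+\ep$, $\ell=r\sqrt m$, and consider the slab
$$\Sigma(r,t)=\mathbb S^{n-1}\times[r/2,r]\times[t-r^2,t].$$
We measure $\theta$, $s$, $t$ in the units $\ell$, $r$, $r^2$. In these units $r^2\cL$ is uniformly parabolic with bounded coefficients, on $\Sigma(r,t)$ and on any fixed enlargement of it on which $s$ is comparable to $r$. Let $|\cdot|_\alpha$ and $|\cdot|_{2,\alpha}$ be the parabolic H\"older norms on the slab in these units. They are invariant under rotations.

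\begin{lem}\label{coef}
There is $\alpha>0$ such that $|h_s|_\alpha+|h_{ss}/m|_\alpha\le C$ and $|H-H_0|_\alpha\le Cr^\alpha$ for small $r$.
\end{lem}

\begin{proof}
The function $h_s$ is Lipschitz in $(\theta,s)$. It is $\frac12$-H\"older in $t$, by interpolation between the bounds for $h_t$ and $h_{ss}$. The Krylov-Safonov estimate gives $|\varpi/m|_\alpha\le C$. By \eqref{hb}, the principal coefficients of $r^2\cL$ therefore have arbitrarily small oscillation on small rescaled cylinders, if $r$ is small. For such operators the interior $W^{2,q}$ estimate holds with a large fixed $q$ \cite[Chapter VII]{Lie}. It bounds the $\tilde C^{1/2}$ norm of the gradient of a solution by the suprema of the solution and of the right-hand side.

Let $\bar h(\theta,s)$ be the linear interpolation in $s$ of $h(\theta,\cdot,t)$ between $s=0$ and $s=2r$. On an enlarged slab, $|h-\bar h|\le C\ell^2$ and $|\nabla^2(h-\bar h)|\le C$. Hence $|\nabla(h-\bar h)|\le C\ell$. Fix $\theta_0$ and put $l(s)=R\bar h(\theta_0,s)$. This is an affine function with bounded slope. For $|\theta-\theta_0|\le\ell$ we have
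$$|Rh-l|\le C\ell,\qquad r^2|\cL(Rh-l)|\le Cr^2\le C\ell .$$
Applying the gradient estimate to $(Rh-l)/\ell$, we get $|\nabla Rh|_{1/2}\le C$ for each $R$. Thus $|H-H_0|_{1/2}\le C$. Interpolation with \eqref{hb} gives the bound for $H-H_0$ when $\alpha$ is small. Finally, $h_{ss}=-\varpi/G$.
\end{proof}

So the interior Schauder estimate for $r^2\cL$ holds on the slabs with uniform constants.

\begin{lem}\label{tang}
For every $k$ we have $|\nabla^kh|\le C_k$.
\end{lem}

\begin{proof}
The operator $\sum_RR^{2k}$ is elliptic on the sphere, so it suffices to bound $R^kh$ for each $R$ and $k$. Applying $R^k$ to \eqref{heq} gives $\cL R^kh=F_k$. Here $F_1=0$, and $F_k$ is a sum of terms of the form
\begin{equation}\label{Fk}
(R^{j_0}h_{ss})\,D^iG\big(R^{j_1}(h_s,H),\dots,R^{j_i}(h_s,H)\big),
\end{equation}
with $i\ge1$, $j_0+\dots+j_i=k$, $j_0\le k-1$ and $1\le j_1,\dots,j_i\le k-1$.

We have $|Rh|\le C$, $\sup|R^kh|\le\ell^{-1}|R^{k-1}h|_{2,\alpha}$ and $\ell\ge r^{3/2}$. So the Schauder estimate and induction on $k$ give a crude bound. With $f=R^k(h-h_0)$, it reads
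\begin{equation}\label{crude}
N(r,t):=|f|_{2,\alpha}\le Cr^{-J_0}
\end{equation}
for some $J_0$ depending on $k$.

We now fix $k$ and improve this. Since $R$ generates a group of isometries for the norm $|\cdot|_\alpha$, the Landau-Kolmogorov inequality
$$|R^jv|_\alpha\le C|v|_\alpha^{1-j/k}|R^kv|_\alpha^{j/k}$$
holds. Put $Y=N/\ell^2$. Then
$$|R^kh_{ss}|_\alpha\le CmY,\qquad|R^kh_s|_\alpha\le CrY,\qquad|R^k(H-H_0)|_\alpha\le CY .$$
By Lemma \ref{coef},
$$|R^jh_{ss}|_\alpha\le CmY^{j/k}\quad(0\le j<k),\qquad|R^j(h_s,H)|_\alpha\le C\big(1+r^{\alpha/k}Y^{j/k}\big)\quad(1\le j<k).$$
Each term \eqref{Fk} contains a factor of the second kind. Also $|\cL R^kh_0|_\alpha\le Cm$. Hence
$$|\cL f|_\alpha\le Cm\big(1+Y^{1-1/k}+r^{\alpha/k}Y\big).$$
So for each $\eta>0$, and all $r$ small in terms of $\eta$,
\begin{equation}\label{tame}
r^2|\cL f|_\alpha\le\eta N(r,t)+C_\eta r^2 .
\end{equation}

Let $J=J_0+1$, and take $\delta$ small in terms of $\eta$. Define
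$$M=\sup_{0<r\le\delta t}t^Jr^{-1/2}N(r,t),\qquad M_0=\sup_{0<s\le\delta t}t^Js^{-1/2}|f| .$$
Both are finite, because $f$ is smooth and vanishes at $s=0$. In the rest of the proof, $C$ does not depend on $\eta$ or $\delta$.

If $r\ge\delta t/4$, then $t^Jr^{-1/2}N\le C_\delta$ by \eqref{crude}. If $r<\delta t/4$, we apply the Schauder estimate on an enlarged slab. That slab is covered by boundedly many slabs $\Sigma(r',t')$ with $r'\le\delta t'$ and with $r',t'$ comparable to $r,t$. By \eqref{tame},
$$M\le CM_0+C\eta M+C_{\eta,\delta}.$$
In $\{s\le\delta t\}$, inequality \eqref{tame} also gives $|\cL f|\le(\eta M+C_\eta)t^{-J}s^{-3/2}$. On the other hand, since $G\ge c$ and $\delta$ is small,
$$\cL(t^{-J}s^{1/2})\ge ct^{-J}s^{-3/2}.$$
The quotient $t^Jf/s^{1/2}$ vanishes at $s=0$ and is bounded by $C_\delta$ at $s=\delta t$. The maximum principle applied to it gives $M_0\le C\eta M+C_{\eta,\delta}$. Choosing $\eta$ small, we get $M+M_0\le C$. This bounds $f$ for $s\le\delta t$, and \eqref{crude} covers larger $s$.
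\end{proof}

\begin{thm}\label{all}
All derivatives of $u$ are bounded on $(T_0,\infty)$, up to $\partial\Om$ and uniformly in $\ep$.
\end{thm}

\begin{proof}
For non-integer $\mu>0$, write $h\in\mathcal C^\mu$ if every $\nabla^jh$ is bounded, uniformly in $\theta$, in the parabolic H\"older space of order $\mu$ in $(s,t)$, up to $s=0$. Suppose that $h$ itself has a bound of order $\mu$ in $(s,t)$. Then $h\in\mathcal C^{\mu'}$ for all $\mu'<\mu$. To see this, interpolate on the sphere between the bound for finite differences of $h$ in $(s,t)$ and Lemma \ref{tang}.

Since $h_t$ and $h_{ss}$ are bounded, $h\in\mathcal C^\mu$ for all $\mu<2$. If $h\in\mathcal C^\mu$ with $\mu>1$, then $G(h_s,H)\in\mathcal C^{\mu-1}$. For fixed $\theta$, \eqref{heq} is then a linear uniformly parabolic equation in one space variable, with a constant boundary value. The boundary Schauder estimate \cite[Chapter IV]{LSU} bounds $h$ to order $\mu+1$. So $h\in\mathcal C^{\mu'}$ for all $\mu'<\mu+1$, on a slightly smaller domain. By iteration, all derivatives of $h$ are bounded.

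The map $(\theta,s)\mapsto x=h\theta+\nabla h$ has Jacobian $|h_s|\det H\ge c$, and $u=-s$. So the bounds pass to $u$.
\end{proof}

\subsection{Proofs of Theorem \ref{t3} and Corollary \ref{c2}}\label{end}

Write $u^\ep$ for the solutions of \eqref{app}. They are uniformly Lipschitz in $x$ and nondecreasing in $t$. Comparison with
$$u^\ep(x_1,t')+C\delta+C|x-x_1|^2/\delta+C\delta^{-n}(t-t')$$
shows that they are uniformly H\"older in $t$. A subsequence therefore converges locally uniformly on $\overline\Om\times[0,\infty)$ to a viscosity solution $u$, convex in $x$. Since $u_0\le u\le0$, we have $|Du|\le\operatorname{Lip}u_0$. So $u$ solves \eqref{hom} with the original $b$. Uniqueness follows from the comparison theorem \cite[Theorem 8.2]{CIL}. The remaining assertions of Theorem \ref{t3} are the limits of Lemma \ref{low} and Theorems \ref{C2} and \ref{all}.\qed

\smallskip
In this proof, $T_0$ and the estimates after $T_0$ depend on $u_0$ only through an upper bound for $\operatorname{Lip}u_0$ and a lower bound for $\max|u_0|$. They depend on $b$ only through bounds for $b$, $1/b$ and their derivatives on a ball.

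For $k\ge1$, the function $k^{1/(n-1)}u(x,k(1+t))$ solves \eqref{hom} with $b(k^{-1/(n-1)}y)$ in place of $b(y)$. By \eqref{decay}, its initial value lies between $-C\rho$ and $-c\rho$. So the estimates are uniform in $k$. Hence $t^{1/(n-1)}u(\cdot,t)$ is bounded in every $C^j(\overline\Om)$ for large $t$.

Oliker proved that $t^{1/(n-1)}u\to v$ uniformly, for solutions that are strictly convex and of class $C^2$ up to the boundary (\cite{O}; see also \cite[Section 2]{LW}). This applies to $u$ after time $T_0$, and Corollary \ref{c2} follows by interpolation.\qed

\end{document}
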